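# A local limit theorem, to all orders, for pattern counts in random separable permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bassino, Bouvel, Féray, Gerin and Pierrot proved that the pattern densities of a uniform separable permutation converge jointly in distribution. We determine the asymptotic probability that all pattern counts up to a given size take prescribed exact values, with a complete expansion in powers of $n^{-1/2}$. The limit laws have smooth densities, and the optimal rate in the original theorem is $n^{-1/2}$. For a single pattern, the expansion extends to all substitution-closed classes in the standard regime.

## 1. Introduction

Write $\sigma|_I$ for the pattern of $\sigma$ on the positions $I$, and $N_\pi(\sigma)$ for the number of $I$ with $\sigma|_I=\pi$. Let $\sigma_n$ be a uniform separable permutation of size $n$, and put
$$b_\pi=\binom n{|\pi|},\qquad X_\pi=N_\pi(\sigma_n)/b_\pi .$$
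Let $d_\pi(\nu)$ be the density of $\pi$ in a permuton $\nu$. Let $\mu$ be the Brownian separable permuton, and put $\Lambda_\pi=d_\pi(\mu)$. For a finite family $F$ of patterns, $N_F,X_F,d_F,\Lambda_F$ denote the corresponding vectors.

### Previous results

The main theorem of [1] states that $X_F\to\Lambda_F$ in distribution, and that $\Lambda_\pi$ is not constant when $\pi$ is separable of size at least 2. Maazoun [4] constructed $\mu$ and proved its self-similarity. Generating functions for the means of the counts are given in [6].

The convergence is universal. Consider a substitution-closed class containing $12$ and $21$, whose simple permutations have generating function $S$ with radius $R_S>0$. Suppose that
$$\lim_{x\uparrow R_S}S'(x)>\frac{2}{(1+R_S)^2}-1. \tag{H}$$
Then uniform permutations in the class converge to a biased Brownian separable permuton [2]. Separable permutations are the case $S=0$. The boundary case with finite variance is treated in [3]. See [5] for a current survey.

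These theorems give weak convergence of $X_F$. I know of no earlier local limit theorem, rate of convergence for the distribution, or proof that $\Lambda_\pi$ has a density, even for inversions.

### New results

Pattern counts satisfy polynomial relations, so a joint local limit theorem needs independent coordinates. Under $\oplus$, a separable permutation is a word whose *letters* are the $\oplus$-indecomposable separable permutations. Fix any total order on the letters. Let $L_k$ be the set of Lyndon words whose size, as permutations, is between 2 and $k$. For example, $L_2=\{21\}$. The size $n$ and the vector $N_{L_k}$ determine all counts of patterns of size at most $k$ (Lemma 8).

**Theorem 1.** *Let $F=L_k$ with $k\ge2$, or let $F$ be a finite family of separable patterns with distinct sizes, all at least 2. Then $\Lambda_F$ has a density $f_0\in C^\infty(\mathbb R^F)$. There are $f_1,f_2,\ldots\in C^\infty(\mathbb R^F)$, supported in $[0,1]^F$, such that for every $R\ge0$,*
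$$\sup_{\mathbf a\in\mathbb Z^F}\Big|V_n\,\mathbb P\big(N_F(\sigma_n)=\mathbf a\big)-\sum_{j=0}^R n^{-j/2}f_j(x_{\mathbf a})\Big|=O\big(n^{-(R+1)/2}\big), \tag{1}$$
*where $V_n=\prod_{\pi\in F}b_\pi$ and $x_{\mathbf a}=(\mathbf a_\pi/b_\pi)_{\pi\in F}$.*

*If $F=L_k$ or $|F|=1$, then $f_0$ is positive exactly on the interior of the set of limits of $F$-densities of separable permutations of growing size.*

For instance, for each $x\in(0,1)$, the proportion of separable permutations with exactly $\lfloor x\binom n2\rfloor$ inversions is asymptotic to $f_0(x)/\binom n2$, with $f_0(x)>0$.

Let $v(\pi)$ be the number of internal vertices of the decomposition tree of $\pi$.

**Corollary 2.** *For each $k$, one can couple $\sigma_n$ and $\mu$ so that, with probability $1-O(n^{-1/2})$,*
$$N_\ell(\sigma_n)=\lfloor b_\ell\Lambda_\ell\rfloor\quad\text{for all }\ell\in L_k.$$
*For every finite family $F$ of patterns,*
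$$\sup_{x\in\mathbb R^F}\big|\mathbb P(X_F\le x)-\mathbb P(\Lambda_F\le x)\big|=O(n^{-1/2}). \tag{2}$$
*The order $n^{-1/2}$ is exact if $F$ contains $12$, $21$, or a separable $\pi$ with $|\pi|\ge3$ and $2v(\pi)\neq|\pi|$. The last case includes every separable pattern of odd size at least 3.*

**Theorem 3.** *Let $\sigma_n$ instead be uniform in a substitution-closed class satisfying (H), and define $\Lambda_\pi$ from its limiting permuton.*

*(a) For every separable $\pi$ of size at least 2, $\Lambda_\pi$ has a $C^\infty$ density, and (1) holds for $F=\{\pi\}$.*

*(b) For every finite family $F$ and every $h\in C_c^\infty(\mathbb R^F)$, $\mathbb Eh(X_F)$ has a complete asymptotic expansion in powers of $n^{-1/2}$.*

### Method and credit

We expand the characteristic function at low frequencies by studying random patterns of slowly growing size. At high frequencies we resample many disjoint blocks, keeping their smaller pattern counts fixed.

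The use of Lyndon permutations as generators of the pattern algebra is due to Vargas [7]; see also [8]. We need, and prove, a version over the integers. Local modifications and decoupling underlie the local limit theorems for subgraph counts [11, 12] and for nilpotent random walks [13]. Section 7 uses a decoupling inequality of that kind.

Throughout, $\chi(x)=\exp(2\pi i x)$, and $|\cdot|$ is the sup norm on vectors. Positive constants $C,c$ may change from line to line and may depend on the class, the patterns and the order of expansion.

## 2. Preliminaries

### 2.1 Forests

This subsection and Section 3 apply to every class satisfying (H). We use the forest encoding of [3].

Say that a permutation has *type 1* if it is $\oplus$-indecomposable and *type 2* if it is $\ominus$-indecomposable. By the substitution decomposition [14], a permutation of a given type is uniquely one of the following:

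- a point;
- a sum of at least two permutations of the other type, skew for type 1 and direct for type 2 (a *linear* vertex);
- a simple permutation with each point inflated by a direct sum of one or more permutations of type 1 (a *simple* vertex).

Thus permutations in the class correspond bijectively to nonempty sequences of decorated plane trees. Leaves correspond to points. Roots have type 1, and the decorations determine all other types. Decorations are counted by number of children, and trees by number of leaves, by
$$\Phi(u)=\frac{u^2}{1-u}+S\Big(\frac u{1-u}\Big),\qquad U(z)=z+\Phi(U(z)).$$

Condition (H) says that $\Phi'(\tau)=1$ for some $\tau\in(0,1)$ inside the disc of convergence of $\Phi$. Put $\rho=\tau-\Phi(\tau)$ and $w=\sqrt{1-z/\rho}$. By the smooth implicit-function schema [10, §VII.4], $U=\tau-cw+\cdots$ is analytic in $w$ near 0, and the coefficients of $U$ and $U/(1-U)$ have order $\rho^{-n}n^{-3/2}$. Since its coefficients are positive, $|U(z)|<\tau$ for $|z|\le\rho$, $z\ne\rho$.

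Let $\mathbb Q$ be the Galton–Watson law in which a vertex is a leaf with probability $\rho/\tau$, and has any given decoration with $d$ children with probability $\tau^{d-1}$. Each tree with $s$ leaves has probability $\rho^s/\tau$. A *fringe subtree* consists of a vertex and all its descendants.

**Lemma 4.** *Fix $\delta>0$. Let $m\ge1$ be an integer and $\mathcal A$ a set of trees with $\mathbb Q(\mathcal A)\ge\delta m^{-1/2}$. Except with probability at most $Cn^{3/2}e^{-cn/m}$, the forest of $\sigma_n$ has at least $cn/m$ disjoint fringe subtrees in $\mathcal A$. The constants do not depend on $m$ or $\mathcal A$.*

*Proof.* An i.i.d. sequence of decorated vertices is the depth-first listing of an i.i.d. sequence of $\mathbb Q$-trees. Keep the first $J$ trees, where $J$ is independent and $\mathbb P(J=j)=(1-\tau)\tau^{j-1}$. This forest has $n$ leaves with probability of order $n^{-3/2}$, and is uniform on that event.

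One of the first $\lceil\sqrt m\rceil$ trees lies in $\mathcal A$ with probability at least $1-e^{-\delta}$. A tree has more than $x$ vertices with probability $O(x^{-1/2})$. Truncating sizes at $Dm$ and using Markov's inequality, these trees have more than $Dm$ vertices in total with probability $O(D^{-1/2})$.

Fix a large integer $D$. A window of $Dm$ consecutive vertices then contains the listing of a tree of $\mathcal A$ with probability bounded below. Such a listing is a fringe subtree. A forest with $n$ leaves contains the first $\lfloor n/(Dm)\rfloor$ windows, which are independent before conditioning. Apply Chernoff's bound and divide by the probability of having $n$ leaves. ∎

### 2.2 Self-similarity

We use the following result [4, Theorem 1.6]. Take independent copies $\mu_0,\mu_1,\mu_2$ of $\mu$, an independent Dirichlet$(\frac12,\frac12,\frac12)$ vector $\Delta$, and an independent fair sign. Rescale $\mu_i$ to mass $\Delta_i$. Cut $\mu_0$ open at a point sampled from it, and insert there the direct or skew sum of $\mu_1$ and $\mu_2$, according to the sign. The result has the law of $\mu$.

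Let $\mathcal S$ be the support of the law of $\mu$ in the compact space of permutons. Taking $\Delta_0$ small shows that $\mathcal S$ is closed under weighted direct and skew sums. So if $\alpha$ is separable and $\nu\in\mathcal S$, then $\mathcal S$ contains the permuton $\alpha[\nu]$ obtained by replacing each point of $\alpha$ with a copy of $\nu$ of mass $1/|\alpha|$. Together with [1], this shows that $\mathcal S$ is exactly the set of limits of separable permutations of growing size.

## 3. Low frequencies

Call a quantity $y(n,K)$ *tame* if there are coefficients $y_j(K)$ with the following property. For each $R$ there is $C_R$ such that, whenever $K\ge C_R$ and $n\ge K^{C_R}$,
$$|y_j(K)|\le K^{C_R}\ \ (j<R),\qquad \Big|y(n,K)-\sum_{j<R}y_j(K)n^{-j/2}\Big|\le K^{C_R}n^{-R/2}.$$
Tameness is preserved by sums, products, and division by a tame quantity with $y_0=1$. A product of at most $2K$ factors $(1+c_i/n)^{\pm1}$ with $|c_i|\le K$ is tame.

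Let $\sigma_{n,K}$ be the pattern of $\sigma_n$ on a uniform set of $K$ positions.

**Lemma 5.** *$\mathbb Eg(\sigma_{n,K})$ is tame, uniformly over functions $g$ with $|g|\le1$.*

*Proof.* The expectation equals $[z^n]G_g/[z^n]G_1$, where
$$G_g(z)=\sum_\sigma z^{|\sigma|}\sum_{|I|=K}g(\sigma|_I).$$

*Step 1: the generating function.* Attach the trees of the forest to an extra root $o$. The $K$ marked leaves span a reduced plane tree, whose vertices are $o$, the marked leaves and their branch points. Record the types of its vertices. At each branch point other than $o$, also record whether it is linear or simple, and the pattern formed by the children leading to marks. These data determine $\sigma|_I$.

The generating function for given data is a product of the following factors.

- Each marked leaf contributes $z$.
- The root $o$, with $d$ children in the reduced tree, contributes $(1-U)^{-d-1}$.
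- Any other vertex with $d\ge2$ children contributes a series in $U$ with nonnegative coefficients. For a given type, these series sum to $\Phi^{(d)}(U)/d!$.
- Each edge contributes an entry of $(\mathrm{Id}-A)^{-1}$, where $A_{ij}$ counts vertices of type $i$ with one distinguished child of type $j$.

With $a=\Phi'(U)$ and $a_0=(1-U)^{-2}-1$, we have
$$A=\begin{pmatrix}a-a_0&a_0\\a&0\end{pmatrix},\qquad(\mathrm{Id}-A)^{-1}=\frac1{1-a}\cdot\frac1{1+a_0}\begin{pmatrix}1&a_0\\a&1-a+a_0\end{pmatrix}.$$
Here $1-a=\kappa w+O(w^2)$ with $\kappa>0$, and the matrix multiplying $1/(1-a)$ is stochastic at $w=0$.

Fix a small $w_0>0$ and let $\Omega=\{|w|\le w_0\}\cup\{w(z):|z|\le\rho\}$. On $\Omega$, the sum of the moduli of the possible factors, given the incoming type, is bounded as follows.

| Part of the reduced tree | Bound |
|---|---|
| edge | $e^{C\lvert w\rvert}/(\kappa\lvert w\rvert)$ |
| leaf | $\rho\, e^{C\lvert w\rvert}$ |
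| binary vertex other than $o$ | $\frac12\Phi''(\tau)e^{C\lvert w\rvert}$ |
| $o$ with one child | $(1-\tau)^{-2}e^{C\lvert w\rvert}$ |
| any other vertex, with $d$ children | $C^d$ |

Call a reduced tree *generic* if $o$ has one child and the other internal vertices are binary. There are $\mathrm{Cat}_{K-1}$ generic trees, each with $2K-1$ edges.

A reduced tree with $2K-1-D$ edges arises by contracting $D$ of the $K-1$ non-leaf edges of a generic tree. So there are at most $\mathrm{Cat}_{K-1}\binom{K-1}D$ such trees. Their non-generic vertices have at most $3D$ children in total, so each has weight at most $(C|w|)^D$ times the generic bound. Summing over $D$ gives
$$G_g=B_K\,w^{-(2K-1)}H_g(w),\qquad |H_g(w)|\le e^{CK|w|}\ \text{ on }\Omega,$$
where
$$B_K=\mathrm{Cat}_{K-1}\,\rho^K(1-\tau)^{-2}\big(\tfrac12\Phi''(\tau)\big)^{K-1}\kappa^{1-2K}.$$
The function $H_g$ is analytic on $|w|\le w_0$, and $H_1(0)=1$.

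*Step 2: the coefficients.* Write $H_g=\sum h_jw^j$. Cauchy's estimate on $|w|=w_0/K$ gives $|h_j|\le C(K/w_0)^j$. Treating $|w|\le w_0/(2K)$ and its complement separately, we get
$$\Big|H_g(w)-\sum_{j<R}h_jw^j\Big|\le C(K|w|)^Re^{CK|w|}\quad\text{on }\Omega.$$

Take $K$ large and $n\ge K^3$. On the circle $|z|=\rho(1-K/n)$ we have $w_*\le|w|\le\sqrt2$, where $w_*=\sqrt{K/n}$. Put $q=2K-1-R$. The function $x^{4-q}e^{CKx}$ is log-convex, and checking the endpoints shows that it is $O(w_*^{4-q})$ on $[w_*,\sqrt2]$. The mean of $|w|^{-4}$ on the circle is at most $n/K$.

By Cauchy's formula, the remainder therefore contributes $O\big(e^KK^R(n/K)^{q/2-1}\big)$ to $\rho^n[z^n]G_g/B_K$. Set $\beta_j=K-(j+1)/2$. Since $\Gamma(\beta_0)\le CK^{K-1}e^{-K}$,
$$\frac{\Gamma(\beta_0)\rho^n[z^n]G_g}{B_K\,n^{\beta_0-1}}=\sum_{j<R}h_j\frac{\Gamma(\beta_0)}{\Gamma(\beta_j)}\,\frac{\Gamma(n+\beta_j)}{n!\,n^{\beta_j-1}}\,n^{-j/2}+O\big(K^{(3R+1)/2}n^{-R/2}\big).$$

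Each ratio $\Gamma(n+\beta_j)/(n!\,n^{\beta_j-1})$ is a product of at most $K$ factors $1+c_i/n$ with $|c_i|\le K$, possibly times $\sqrt n\,\Gamma(n+\frac12)/n!$. It is tame by Stirling's series. Hence the left side is tame, with leading coefficient $h_0$. Divide by the case $g=1$. ∎

For a finite family $F$, put $\varphi_n(t)=\mathbb E\chi(t\cdot X_F)$. We will use the following consequence of Lagrange interpolation.

**(I)** If a polynomial $p$ of degree at most $R$ satisfies $|p(n^{-1/2})|\le\eta$ for $n=n_1,2n_1,\ldots,(R+1)n_1$, then its $j$th coefficient is $O(\eta n_1^{j/2})$.

**Proposition 6.** *There are measurable functions $\psi_j$ of at most polynomial growth, with $\psi_0(t)=\mathbb E\chi(t\cdot\Lambda_F)$, such that for every $R$ there is $\varepsilon>0$ with*
$$\sup_{|t|\le n^\varepsilon}\Big|\varphi_n(t)-\sum_{j\le R}\psi_j(t)n^{-j/2}\Big|=O(n^{-R/2-1/4}). \tag{3}$$

*Proof.* We use Bernstein polynomials and Richardson extrapolation. For each $\pi\in F$, sample $m$ independent uniform injective $|\pi|$-tuples of positions, and let $Y_\pi$ be the fraction whose underlying set induces $\pi$. Then $\mathbb E\chi(t\cdot Y)=\mathbb E\Psi(1/m)$, where
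$$\Psi(h)=\prod_{\pi\in F}\big(1+X_\pi(\chi(t_\pi h)-1)\big)^{1/h}.$$

*Tameness.* The tuples have $K=m\sum|\pi|$ entries in total, and their coincidences define a set partition. At most $K^{2D}$ partitions have $K-D$ classes. Each possible one has probability
$$(n)_{K-D}\Big/\prod_\pi (n)_{|\pi|}^m,$$
where $(n)_j$ is the falling factorial. This is $n^{-D}$ times a tame product that is bounded for $n\ge K^3$.

Given the partition, the expectation of $\chi(t\cdot Y)$ is $\mathbb Eg(\sigma_{n,K-D})$ for some $|g|\le1$ independent of $n$. Partitions with $D\ge R$ contribute $O((K^2/n)^R)$. By Lemma 5, $\mathbb E\Psi(1/m)$ is tame, uniformly in $t$.

*Extrapolation.* Put $T=1+|t|$. On the disc $|h|\le c/T^2$, the function $\Psi$ is analytic and uniformly bounded, with $\Psi(0)=\chi(t\cdot X_F)$. Given $J$, choose $\xi_1,\ldots,\xi_J$ such that $\sum_l\xi_ll^{-j}=\mathbf 1_{j=0}$ for $0\le j<J$. For $m\ge CT^2$,
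$$\varphi_n(t)=\sum_{l=1}^J\xi_l\,\mathbb E\Psi\big(1/(lm)\big)+O_J\big((T^2/m)^J\big).$$

Take $\varepsilon=1/(12C_{R+1})$, where $C_{R+1}$ is the tameness constant, and take $J\ge(R+1)/\varepsilon$. For large $n_1$ and $|t|\le n_1^\varepsilon$, set $m=\lceil n_1^{3\varepsilon}\rceil$. We obtain a polynomial $p_{n_1}$ of degree at most $R$, depending on $t$, such that
$$|\varphi_n(t)-p_{n_1}(n^{-1/2})|\le Cn_1^{-R/2-1/4}\quad\text{for all }n\ge n_1.$$

By (I), for $n_1\le n_2\le2n_1$, the $j$th coefficients of $p_{n_1}$ and $p_{n_2}$ differ by $O(n_1^{(j-R)/2-1/4})$. Summing dyadically, they converge to a limit $\psi_j(t)$, with the same error bound. Taking $n_1=n$ gives (3).

By uniqueness of asymptotic expansions, the $\psi_j$ do not depend on $R$. They are pointwise limits of measurable functions. Polynomial growth follows from (3), $|\varphi_n|\le1$ and (I), with $n_1$ of order $T^{1/\varepsilon}$. The known weak convergence identifies $\psi_0$. ∎

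Integrating (3) against the rapidly decreasing Fourier transform of $h$ proves **Theorem 3(b)**.

The next lemma reduces (1) to a decay estimate. Let $E$ be a second, possibly empty, family. Fix $u\in\mathbb R^E$ and write $\varphi_n(t,u)=\mathbb E\chi(t\cdot X_F+u\cdot X_E)$.

**Lemma 7.** *Suppose that*
$$|\varphi_n(t,u)|\le Cn^{3/2}\exp(-|t|^c)\quad\text{whenever }|t_\pi|\le b_\pi/2\text{ for all }\pi\in F. \tag{D}$$
*Then there are $f_j^u\in C^\infty(\mathbb R^F)$, supported in $[0,1]^F$, such that for every $R$, uniformly in $\mathbf a$,*
$$V_n\,\mathbb E\big[\chi(u\cdot X_E);\,N_F(\sigma_n)=\mathbf a\big]=\sum_{j\le R}n^{-j/2}f_j^u(x_{\mathbf a})+O(n^{-(R+1)/2}). \tag{4}$$
*The function $f_0^u$ is the density of the complex measure $\mathbb E[\chi(u\cdot\Lambda_E);\Lambda_F\in dx]$.*

*Proof.* Fix $j$ and a large $B$. For large $|t|$, put $n_1=\lceil|t|^B\rceil$. By (D) and (3) with $R=j$, the polynomial $\sum_{i\le j}\psi_i(t,u)x^i$ is $O(n_1^{-j/2-1/4})$ at the nodes of (I). Hence $\psi_j(t,u)=O(|t|^{-B/4})$. As $B$ is arbitrary, the function
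$$f_j^u(x)=\int\chi(-t\cdot x)\,\psi_j(t,u)\,dt$$
is smooth with bounded derivatives, and $f_0^u$ is the stated density.

The left side of (4) is the integral of $\chi(-t\cdot x_{\mathbf a})\varphi_n(t,u)$ over the box in (D). On $|t|\le n^\varepsilon$, use (3) at order $R+1$, decreasing $\varepsilon$ so that $\varepsilon|F|\le1/4$. On $|t|>n^\varepsilon$, the integrals of $|\varphi_n|$ and $|\psi_j|$ are smaller than every power of $1/n$. This proves (4).

For $x\notin[0,1]^F$, choose $x_{\mathbf a}=x+O(1/n)$. The left side of (4) vanishes for large $n$. Induction on $j$ shows that $f_j^u$ vanishes outside the cube. ∎

## 4. The arithmetic of pattern counts

In Sections 4–6 all permutations are separable.

Call a family $F$ of patterns of size at least 2 *free* if, for each $\pi\in F$, there are permutations $\alpha,\beta$ such that

- $N_\pi(\alpha)-N_\pi(\beta)=1$;
- $N_\gamma(\alpha)=N_\gamma(\beta)$ for every $\gamma$ of size less than $|\pi|$, and for every other $\gamma\in F$ of size $|\pi|$.

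We call $\alpha,\beta$ *witnesses* for $\pi$. They have equal size. We will prove (1) for every finite free family.

**Lemma 8.**

*(a) $N_\pi$ is a polynomial in the counts $N_\ell$ of Lyndon words, including $N_1=n$. Its degree is at most $|\pi|$ when $N_\ell$ has weight $|\ell|$.*

*(b) $L_k$ is free.*

*(c) Every family of patterns with distinct sizes, all at least 2, is free.*

*Proof.* We use two classical facts [9, Theorems 6.1 and 5.1].

1. If a word has nonincreasing Lyndon factorization $\ell_1\cdots\ell_r$, it is the lexicographically largest shuffle of $\ell_1,\ldots,\ell_r$.
2. The standard Lie bracketing of a Lyndon word $\ell$ equals $\ell$ plus an integer combination of lexicographically larger rearrangements of $\ell$.

Order words of equal size first by number of letters and then lexicographically. Write $\prec$ for this order.

(a) Let $\pi=\ell_1\cdots\ell_r$ be the factorization of a non-Lyndon word. Grouping tuples of occurrences by their union gives
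$$\prod_iN_{\ell_i}=\sum_{1\le|\gamma|\le|\pi|}c^\pi_\gamma N_\gamma, \tag{5}$$
where $c^\pi_\gamma$ counts the coverings of $\gamma$ by occurrences of $\ell_1,\ldots,\ell_r$.

If $|\gamma|=|\pi|$, the occurrences are disjoint. An occurrence of a letter lies within one letter of $\gamma$. So either $\gamma$ has fewer letters than $\pi$, or $\gamma$ is a shuffle of the $\ell_i$. In both cases $\gamma\preceq\pi$. Since $c_\pi^\pi>0$, induction on size and on $\prec$ proves (a).

(b) Fix $k\ge2$. Work in the ring of integer combinations of words, with product $\oplus$, modulo words of size greater than $k$. Its unit $\mathbf 1$ is the empty word. The map $\mathcal M(\sigma)=\sum_I\sigma|_I$ is multiplicative, and its coefficients are the pattern counts. Its image is a monoid $\mathcal P$ of units. Let $G$ be the group generated by $\mathcal P$.

The coefficients of $\mathcal M(\alpha_1)^{m_1}\cdots\mathcal M(\alpha_s)^{m_s}$ are polynomials in $(m_i)\in\mathbb Z^s$, by the binomial series. For $|\pi|\le k$, the identities (5) hold when all $m_i\ge0$. They therefore hold on all of $G$.

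Call a homogeneous element $p=\sum p(\gamma)\gamma$ of size $j\le k$ *attained* if $G$ contains an element $\mathbf 1+p+(\text{larger sizes})$. The attained elements of size $j$ form an additive group. By (5), they satisfy
$$\sum_{|\gamma|=j}c_\gamma^\pi\,p(\gamma)=0\quad\text{for every non-Lyndon }\pi\text{ of size }j. \tag{6}$$
By triangularity, a solution of (6) is determined by its Lyndon coefficients.

We claim that for every Lyndon word $\ell$ of size at most $k$, some product of elements $\mathcal M(\alpha)^{\pm1}$ with $|\alpha|\le|\ell|$ has the form
$$g_\ell=\mathbf 1+p_\ell+(\text{larger sizes}),\qquad p_\ell=\ell+(\text{words}\succ\ell).$$
We argue by induction on $|\ell|$.

Suppose that $\ell$ is a letter. For $j=1,\ldots,|\ell|-1$ in turn, multiply $\mathcal M(\ell)$ by powers of the $g_{\ell'}$ with $|\ell'|=j$ so as to cancel its Lyndon coefficients of size $j$. This is possible over $\mathbb Z$ by unitriangularity. By (6), it cancels every coefficient of size $j$. The multipliers involve only letters of size less than $|\ell|$. The part of size $|\ell|$ is therefore $\ell$ plus words with at least two letters, as required.

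Otherwise, let $\ell=\ell'\ell''$ be the standard factorization, and take the group commutator of $g_{\ell'}$ and $g_{\ell''}$. Then $p_\ell=[p_{\ell'},p_{\ell''}]$. Its terms with fewest letters form the standard bracketing of $\ell$. This proves the claim.

It follows that every integer vector of Lyndon coefficients of size $k$ occurs in an attained element. Hence *every integer solution of (6) of size $k$ is attained.*

Next we show $G=\mathcal P\mathcal P^{-1}$, by Mal'cev's argument. For $x_0,y_0\in\mathcal P$, set $x_{i+1}=x_iy_i$ and $y_{i+1}=y_ix_i$. Then
$$x_{i+1}-y_{i+1}=[x_i-y_i,\;y_i-\mathbf 1],$$
so $x_i-y_i$ involves only sizes greater than $i$, and $x_k=y_k$. Since $x_k\in x_0\mathcal P$ and $y_k\in y_0\mathcal P$, we get $x_0^{-1}y_0\in\mathcal P\mathcal P^{-1}$. Thus $\mathcal P\mathcal P^{-1}$ is a group.

Every integer solution $p$ of (6) of size $k$ therefore satisfies $\mathbf 1+p=\mathcal M(\alpha)\mathcal M(\beta)^{-1}$ for some $\alpha,\beta$. Equivalently,
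$$\mathcal M(\alpha)-\mathcal M(\beta)=p. \tag{7}$$
Taking the Lyndon coefficients of $p$ to be a unit vector gives witnesses in size $k$. Since $k$ was arbitrary, (b) follows.

(c) The coassociative coproduct $\mathcal D\gamma=\sum_I\gamma|_I\otimes\gamma|_{I^c}$ is multiplicative for both $\oplus$ and $\ominus$. Call $p$ *primitive* if $\mathcal Dp=p\otimes\mathbf 1+\mathbf 1\otimes p$. If $p$ and $p'$ are primitive, so is $p\oplus p'-p\ominus p'$, because the cross terms cancel.

A primitive element satisfies (6). Indeed, the left side of (6) is the coefficient of $\ell_1\otimes\cdots\otimes\ell_r$ in the iterated coproduct, and $r\ge2$.

Take a signed binary tree of $\pi$. Starting from the one-point permutation at the leaves, apply $(p,p')\mapsto p\oplus p'-p\ominus p'$ at each internal vertex. The result is a primitive signed sum over all sign assignments on this tree. Different assignments give different permutations, so $\pi$ has coefficient $\pm1$. Now (7) gives witnesses for $\pi$. ∎

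## 5. High frequencies

We use the following observation.

**(S)** Inflate specified points of a fixed permutation by blocks $B_1,\ldots,B_M$, obtaining $\sigma$. For $|\pi|\le j$, the difference $N_\pi(\sigma)-\sum_iN_\pi(B_i)$ depends only on the counts $N_\gamma(B_i)$ with $|\gamma|<j$.

Indeed, an occurrence not contained in one block meets each block in fewer than $j$ points. Its pattern is determined by its patterns in the blocks and its points outside them.

For a family $E$ of patterns of common size $j\ge2$, define
$$q(s,\theta)=\mathbb E\,\Big|\mathbb E\big[\chi(\theta\cdot N_E(\sigma_s))\ \big|\ N_\gamma(\sigma_s),\ |\gamma|<j\big]\Big|.$$
Call $E$ *spread* if there are $m_0$ and $c>0$ such that $q(s,\theta)\le1-c$ whenever
$$0<|\theta|\le\tfrac12,\qquad m\le s\le2m,\qquad\text{where }m=\max\big(m_0,\lceil|\theta|^{-1/j}\rceil\big). \tag{8}$$
Write $F^j$ for the set of patterns of size $j$ in $F$.

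**Lemma 9.** *Suppose that every nonempty $F^j$ is spread, and that the patterns in $E$ are larger than those in $F$. Then (D) holds for every fixed $u\in\mathbb R^E$.*

*Proof.* We may assume that $|t|$ is large. Let $k$ be the largest size in $F\cup E$, and put $\delta=1/(2k)$. Let $j$ be the largest index with $|t_{F^j}|\ge|t|^{\delta^j}$. Put $\theta=t_{F^j}/\binom nj$, and define $m$ by (8). Then
$$n/m\ge c\,|t_{F^j}|^{1/j}\ge c\,|t|^{2\delta^{j+1}}. \tag{9}$$

*Independent blocks.* Let $\mathcal A$ consist of the trees with between $m+1$ and $2m+1$ leaves in which the first child of the root is a leaf. Those with $s+1$ leaves encode $1\ominus B$ or $1\oplus B$, according to type, where $B$ ranges bijectively over all separable permutations of size $s$. Hence $\mathbb Q(\mathcal A)\ge cm^{-1/2}$.

Consider the maximal fringe subtrees belonging to $\mathcal A$. None contains two disjoint members of $\mathcal A$. By Lemma 4, their number $M$ is at least $M_0=cn/m$, except with probability $Cn^{3/2}e^{-cn/m}$.

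Condition on the forest outside these subtrees and on their sizes. Replacing one of them by another member of $\mathcal A$ of the same size does not change which vertices root maximal subtrees. The corresponding blocks $B_1,\ldots,B_M$ are therefore independent uniform separable permutations, with sizes in $[m,2m]$. We work under this conditioning, assuming $M\ge M_0$.

*Splitting the phase.* Write
$$\chi(t\cdot X_F+u\cdot X_E)=\Xi\,e^{iZ},$$
where $\Xi$ collects the patterns of size at most $j$. The variable $Z$ is a linear combination of indicators $\mathbf 1[\sigma_n|_I=\pi]$, each depending on at most $k$ blocks. By the choice of $j$ and (9), the sum $H$ of the moduli of its coefficients satisfies
$$H\le C\big(|t|^{\delta^{j+1}}+|u|\big)=o(M_0)\qquad\text{as }|t|\to\infty.$$

Let $\Pi$ be a product of $r$ such indicators. Condition further on all counts of size less than $j$ in every block. The blocks remain independent, and by (S), $\Xi$ is a constant of modulus one times $\prod_i\chi(\theta\cdot N_{F^j}(B_i))$. At least $M-rk$ blocks do not affect $\Pi$, and their expectations factor out. Taking moduli and averaging over the further conditioning gives
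$$|\mathbb E[\Xi\,\Pi]|\le(1-c)^{M-rk}.$$

Expand $e^{iZ}$ in powers less than $r_0=\lceil M_0/(2k)\rceil$. For large $|t|$, we get
$$|\mathbb E[\Xi e^{iZ}]|\le e^H(1-c)^{M_0/2}+\frac{H^{r_0}}{r_0!}\le Ce^{-cM_0}.$$
Together with (9), this proves (D). ∎

**Proposition 10.** *Every free family $E$ of patterns of a common size $j$ is spread.*

*Proof.* We use induction on $j$. Fix witnesses for each $\pi\in E$, and let $m_0$ be their largest size.

*Step 1: $q(s,\theta)<1$ whenever $s\ge m_0$ and $0<|\theta|\le\frac12$.*

Choose $\pi$ with $\theta_\pi\ne0$. Pad its witnesses to size $s$ by a direct sum with an identity permutation. By (S), the two results have the same counts of size less than $j$. Their values of $\chi(\theta\cdot N_E)$ have ratio $\chi(\theta_\pi)\ne1$. So the conditional expectation has modulus less than one with positive probability.

*Step 2: for each $u\ne0$, $q\big(s,u/\binom sj\big)$ has a limit less than 1 as $s\to\infty$.*

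Put $F=L_{j-1}$. By Lemma 8(b) and induction, Lemmas 9 and 7 apply to $F$ and $E$. For $j=2$, $F$ is empty, $\mathbb R^F$ is a point, and weak convergence suffices instead.

By Lemma 8(a), conditioning on the counts of size less than $j$ is the same as conditioning on $N_F$. By (4) and convergence of Riemann sums,
$$q\Big(s,u\big/\tbinom sj\Big)=\sum_{\mathbf a}\big|\mathbb E[\chi(u\cdot X_E);N_F(\sigma_s)=\mathbf a]\big|\longrightarrow\int|f_0^u|=\mathbb E\big|\mathbb E[\chi(u\cdot\Lambda_E)\mid\Lambda_F]\big|.$$

Suppose that the limit is 1. Then $\chi(u\cdot\Lambda_E)$ equals its conditional expectation $f_0^u(\Lambda_F)/f_0^0(\Lambda_F)$ almost surely. By continuity,
$$f_0^0(d_F(\nu))\,\chi(u\cdot d_E(\nu))=f_0^u(d_F(\nu))\quad\text{for all }\nu\in\mathcal S. \tag{10}$$

Choose $\nu\in\mathcal S$ with $f_0^0(d_F(\nu))>0$, and choose $\pi$ with $u_\pi\ne0$. Let $\alpha,\beta$ be its witnesses. Let $\nu_\alpha\in\mathcal S$ be the direct sum of $\nu$ and $\alpha[\nu]$, with masses $1-\lambda$ and $\lambda$. Define $\nu_\beta$ in the same way.

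Condition a sample from $\nu_\alpha$ on which copies of $\nu$ it meets. This expresses $d_\gamma(\nu_\alpha)$ as $|\gamma|!\,(\lambda/|\alpha|)^{|\gamma|}N_\gamma(\alpha)$ plus an affine combination of smaller counts of $\alpha$, whose coefficients depend on $\alpha$ only through $|\alpha|$.

Hence $d_F(\nu_\alpha)=d_F(\nu_\beta)$, while $d_E(\nu_\alpha)$ and $d_E(\nu_\beta)$ differ only at $\pi$, by $j!(\lambda/|\alpha|)^j$. Equation (10) gives
$$\chi\big(u_\pi\,j!\,(\lambda/|\alpha|)^j\big)=1$$
for all small $\lambda>0$. This contradicts $u_\pi\neq0$.

*Step 3: uniformity.*

Suppose that $q(s_i,\theta_i)\to1$ along pairs satisfying (8). Pass to a subsequence with $\theta_i\to\theta$. If $\theta\ne0$, the $s_i$ are bounded, contradicting Step 1 and continuity in $\theta$.

If $\theta=0$, then $s_i\to\infty$, and $u_i=\binom{s_i}j\theta_i$ is bounded and bounded away from zero. Pass to a subsequence with $u_i\to u\ne0$. The function $q\big(s,u/\binom sj\big)$ is Lipschitz in $u$, uniformly in $s$. This contradicts Step 2. ∎

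Proposition 10 and Lemmas 9 and 7, the last two with $E$ empty, prove smoothness and (1) for every finite free family. By Lemma 8, this covers the families in Theorem 1.

## 6. Positivity and the optimal rate

By Lemma 8(a), for $|\pi|\le k$ there is a polynomial $Q_\pi$, involving only coordinates of size at most $|\pi|$, such that
$$X_\pi=Q_\pi(X_{L_k})+O(1/n),\qquad d_\pi=Q_\pi(d_{L_k})\ \text{ on }\mathcal S. \tag{11}$$
The error bound is deterministic.

### End of the proof of Theorem 1

The support of $\Lambda_F$ is $\mathcal K=d_F(\mathcal S)$, which is the set of limits in the statement. By continuity, $f_0$ vanishes outside the interior of $\mathcal K$. Let $x$ be an interior point. We use the decomposition of Section 2.2.

*Case $F=\{\pi\}$.* With positive probability, $d_\pi(\mu_1)<x<d_\pi(\mu_2)$. Condition on such an outcome and on everything except $\Delta$. Then $\Lambda_\pi$ is a polynomial in $\Delta$. For each small $\Delta_0$, it crosses the level $x$ on the segment $\Delta_1+\Delta_2=1-\Delta_0$.

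The polynomial is Lipschitz on the simplex, and the Dirichlet density is bounded below. So the conditional probability of $|\Lambda_\pi-x|<\eta$, divided by $\eta$, has positive lower limit as $\eta\to0$. Fatou's lemma gives $f_0(x)>0$.

*Case $F=L_k$.* Let $\omega$ denote all the randomness except $\mu_1,\mu_2$. By (11),
$$\Lambda_F=\Theta_\omega(d_F(\mu_1),d_F(\mu_2)),\qquad \Theta_\omega(y,z)_\ell=\Delta_1^{|\ell|}y_\ell+\Delta_2^{|\ell|}z_\ell+P_{\omega,\ell}(y,z).$$
Here $P_{\omega,\ell}$ is a polynomial in the coordinates of size less than $|\ell|$, with coefficients $O(1-\Delta_2)$. Thus $\Theta_\omega$ is a triangular diffeomorphism in each argument, and its Jacobian in $y$ is at most 1.

Let $Y_x$ solve $\Theta_\omega(Y_x,d_F(\mu_2))=x$. A change of variables gives $f_0(x)\ge\mathbb Ef_0(Y_x)$ for almost every $x$. By continuity and Fatou's lemma, this holds for every $x$.

Fix $y$ with $f_0(y)>0$. When $\Delta_2$ is close to 1, the solution $z$ of $\Theta_\omega(y,z)=x$ is close to $x$, so it lies in $\mathcal K$. Given such an $\omega$, the vector $d_F(\mu_2)$ falls in any neighbourhood of $z$ with positive probability. Hence $f_0(Y_x)>0$ with positive probability, and $f_0(x)>0$. ∎

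### Proof of Corollary 2

Take $F=L_k$. Since $f_0$ is Lipschitz,
$$V_n\,\mathbb P\big((\lfloor b_\ell\Lambda_\ell\rfloor)_\ell=\mathbf a\big)=f_0(x_{\mathbf a})+O(n^{-2}).$$
Compare this with (1) and sum over the $O(V_n)$ possible values of $\mathbf a$. The total variation distance is $O(n^{-1/2})$, which gives the coupling.

When the coupling succeeds, (11) gives $|X_\pi-\Lambda_\pi|\le C/n$ for all $|\pi|\le k$. If $\pi$ is separable of size at least 2, then $\Lambda_\pi$ has a bounded density. For all other $\pi$, $X_\pi=\Lambda_\pi$ identically. This proves (2).

For the lower bound we compute the first correction to the means (compare [6]). Fix $K\ge2$, and put $y=1/(1-U)$ and $a=\Phi'(U)=y^2-1$. Consider a signed Schröder tree with $K$ leaves, $v$ internal vertices and $s$ edges joining equal signs. We count decomposition trees with $K$ marked leaves that induce it.

A vertex with $d$ children contributes $y^{d+1}$. The path to the root and each path to a leaf contribute $1/(1-a)$. Since signs alternate, an internal edge contributes $1/(1-a^2)$ if its signs differ and $a/(1-a^2)$ otherwise. The generating function is therefore
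$$z^Ky^{K+1}a^s(1-a)^{-K-v},\qquad\text{with }1-a=\kappa w+O(w^2).$$

Let $\pi$ have size $K$, and suppose that it has $b$ signed binary trees. Each has $s=s(\pi)=K-1-v(\pi)$. There are $bs/2$ signed trees of $\pi$ with one ternary vertex and all other internal vertices binary, since each has two binary refinements.

Up to a factor independent of $\pi$, of order $w^{1-2K}$, the generating function for $\pi$ is thus $b\,(1-\kappa sw/2+O(w^2))$. Under the limit law, that of a uniform signed binary tree, $s$ has mean $(K-2)/2$. Singularity analysis and normalization give
$$\mathbb EX_\pi=\mathbb E\Lambda_\pi\Big[1-\frac{c_K}{\sqrt n}\Big(s(\pi)-\frac{K-2}2\Big)+O(1/n)\Big],\qquad c_K=\frac{\kappa\,\Gamma(K-\frac12)}{2\,\Gamma(K-1)}>0. \tag{12}$$
The correction is nonzero when $2v(\pi)\ne K$.

For $\pi=21$, we have $\mathbb EX_{21}^2=\mathbb Eg(\sigma_{n,4})+O(1/n)$, where $g$ is the probability that a random splitting into two pairs gives two inversions. By (12), the coefficient of $n^{-1/2}$ is $-c_4\operatorname{Cov}(s,g)$, computed for a uniform signed binary tree with four leaves.

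Given the unsigned tree and the splitting, $s$ has mean 1. Its covariance with the indicator of two inversions is $1/8$ if the last common ancestors of the two pairs are adjacent, and 0 otherwise. Adjacency has positive probability, so $\operatorname{Cov}(s,g)>0$. The case $12$ is symmetric.

Finally, any moments of two laws on $[0,1]$ differ by at most their Kolmogorov distance. This gives the lower bounds. ∎

## 7. Proof of Theorem 3(a)

By Theorem 1, we may assume that the class contains a simple permutation $\alpha$ of size at least 4. Let $k=|\pi|$. By Lemma 7, it suffices to prove
$$|\mathbb E\chi(\theta N_\pi(\sigma_n))|\le Cn^{3/2}\exp\big(-cn|\theta|^{1/k}\big)\qquad(0<|\theta|\le\tfrac12). \tag{13}$$

In the usual substitution decomposition tree, call a binary $\oplus$ or $\ominus$ vertex a *switch* if its parent is simple and each child is a leaf or is simple. Changing the signs of switches gives another decomposition tree with the same switches. So, given the rest of the tree, these signs are independent and uniform.

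Fix a signed binary tree $T$ of $\pi$. A *gadget* is a set of $k-1$ switches that are the branch points of some $k$ leaves spanning the unsigned shape of $T$. Its *weight* is the number of such sets of $k$ leaves. Each switch in a gadget has a *role*, namely the corresponding vertex of $T$.

**There are many gadgets of suitable weight.** Write $\langle x\rangle=\alpha[x,1,\ldots,1]$. The expression $\langle\langle x\rangle\oplus\langle y\rangle\rangle$ defines a fixed piece of decorated tree, with two open slots and a switch.

Put one such piece at each internal vertex of $T$. On each of the $2k-1$ edges of $T$, including a root edge, put a decorated tree with a distinguished leaf. On a terminal edge that leaf is marked. On any other edge, the next piece is grafted onto it.

Let $s$ be large. Require $s$ leaves in total, and at least $s/(4k)$ in each edge tree. The number of pointed trees with $j$ leaves has order $\rho^{-j}j^{-1/2}$. So the number of constructions is at least
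$$c\,s^{2k-2}\rho^{-s}s^{-(2k-1)/2}=c\,\rho^{-s}s^{k-3/2}.$$

The resulting tree and its $k$ marks determine the construction, and a tree has at most $s^k$ markings. Hence at least $c\rho^{-s}s^{-3/2}$ trees with $s$ leaves contain a gadget with weight between $(s/4k)^k$ and $s^k$.

For small $|\theta|$, take $m=\lfloor|\theta|^{-1/k}/4\rfloor$ and apply Lemma 4 to these trees with $m\le s\le2m$. For $|\theta|$ bounded away from zero, apply it with $m=1$ to the single tree obtained by nesting $\langle x\oplus y\rangle$ along $T$, starting from points. That tree contains a gadget of weight 1.

In both cases, outside an event whose probability is bounded as in (13), there are $M\ge cn|\theta|^{1/k}$ gadgets in disjoint subtrees, whose weights $W_1,\ldots,W_M$ satisfy
$$c\le|\theta|W_g\le\tfrac12.$$

**Decoupling.** The existence of such gadgets does not depend on the signs of the switches. Choose them without looking at those signs, and condition on everything except their signs.

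Let $\epsilon_i$ be the vector of signs in role $i$, and let $\epsilon_i^0,\epsilon_i^1$ be independent copies of it. Applying Cauchy–Schwarz $k-1$ times gives
$$|\mathbb E\chi(\theta N_\pi)|^{2^{k-1}}\le\mathbb E\,\chi\Big(\theta\sum_{\omega\in\{0,1\}^{k-1}}(-1)^{\sum\omega_i}N_\pi\big(\epsilon_1^{\omega_1},\ldots,\epsilon_{k-1}^{\omega_{k-1}}\big)\Big).$$

The pattern of a set of $k$ leaves depends on the signs only through its branch points, of which there are at most $k-1$. Its contribution to the alternating sum vanishes unless these include one chosen switch in each role. In that case all its branch points are chosen switches. One of them is an ancestor of the others, so they all belong to the same gadget.

The alternating sum therefore equals
$$\sum_{g=1}^MW_g\prod_{i=1}^{k-1}\big(\eta^0_{g,i}-\eta^1_{g,i}\big),$$
where $\eta^b_{g,i}$ indicates that the sign of role $i$ in gadget $g$, in copy $b$, agrees with $T$. The products are independent. Each equals $1$ with probability $2^{-k}$, equals $-1$ with probability $2^{-k}$, and is otherwise 0. The right side of the decoupling inequality is thus
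$$\prod_{g=1}^M\Big(1-2^{1-k}\big(1-\operatorname{Re}\chi(\theta W_g)\big)\Big)\le e^{-cM}.$$
This proves (13). ∎

## References

1. F. Bassino, M. Bouvel, V. Féray, L. Gerin, A. Pierrot, *The Brownian limit of separable permutations*, Ann. Probab. 46 (2018), 2134–2189.
2. F. Bassino, M. Bouvel, V. Féray, L. Gerin, M. Maazoun, A. Pierrot, *Universal limits of substitution-closed permutation classes*, J. Eur. Math. Soc. 22 (2020), 3565–3639.
3. J. Borga, M. Bouvel, V. Féray, B. Stufler, *A decorated tree approach to random permutations in substitution-closed classes*, Electron. J. Probab. 25 (2020), no. 67.
4. M. Maazoun, *On the Brownian separable permuton*, Combin. Probab. Comput. 29 (2020); arXiv:1711.08986.
5. J. Borga, V. Féray, P. Winkler, *Permutons*, arXiv:2611.12104.
6. M. Albert, C. Homberger, J. Pantone, *Equipopularity classes in the separable permutations*, Electron. J. Combin. 22 (2015).
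7. Y. Vargas, *Hopf algebra of permutation pattern functions*, Proc. FPSAC 2014.
8. F. Garbe, D. Král', A. Malekshahian, R. Penaguiao, *The dimension of the feasible region of pattern densities*, arXiv preprint, 2023.
9. C. Reutenauer, *Free Lie Algebras*, Oxford University Press, 1993.
10. P. Flajolet, R. Sedgewick, *Analytic Combinatorics*, Cambridge University Press, 2009.
11. A. Sah, M. Sawhney, *Local limit theorems for subgraph counts*, arXiv:2006.11369.
12. A. Sah, M. Sawhney, D. G. Zhu, *Local limit theorem for joint subgraph counts*, arXiv:2412.09535.
13. T. Bénard, E. Breuillard, *Local limit theorems for random walks on nilpotent Lie groups*, arXiv:2304.14551.
14. M. Albert, M. Atkinson, *Simple permutations and pattern restricted permutations*, Discrete Math. 300 (2005), 1–15.
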